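\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\title[Special subvarieties and effective cones]
{Special subvarieties do not generate the effective cones of compact orthogonal and unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Shimura variety attached to ${\rm O}(n,2)$ or ${\rm U}(n,1)$,
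of large prime level, contains in every codimension $0<j<n$ a smooth complete intersection
whose class is a linear combination of special classes but lies outside their closed convex cone.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

\subsection{Main result}

This article compares two cones in the cohomology of a compact Shimura variety:
the one generated by all subvarieties, and the one generated by the totally geodesic subvarieties.
We show that they differ in every intermediate codimension once the level is large.

The varieties in question are the following.
Let $F\ne\Q$ be a totally real field, $\tau$ a real place of $F$, and $n\geq2$.
We consider two cases.
\begin{itemize}
\item[(O)] $K=F$, and $V$ is a quadratic space over $K$ of signature $(n,2)$ at $\tau$.
\item[(U)] $K$ is a totally imaginary quadratic extension of $F$,
and $V$ is a Hermitian space over $K$ of signature $(n,1)$ at $\tau$.
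\end{itemize}
The form $(\ ,\ )$ is assumed positive-definite at the other real places, so $V$ is anisotropic.
Let $G$ be the restriction of scalars to $\Q$ of ${\rm SO}(V)$, resp.~${\rm SU}(V)$.
The space $V\otimes_{K,\tau}\C$ carries a Hermitian form $h$, which in case (O) is $h(x,y)=(x,\bar{y})$.
In case (U) the domain $\D$ is the ball of $h$-negative lines.
In case (O) it is one component of the set of $h$-negative lines that are isotropic for $(\ ,\ )$.

Fix an $\OO_K$-lattice $L\subset V$ with $(L,L)\subset\OO_K$,
and a torsion-free congruence subgroup $\Gamma$ of $G(\Q)\cap G(\R)^+$ that preserves $L$.
For a prime number $p$ let $\Gamma(p)$ be the kernel of the action of $\Gamma$ on $L/pL$. Then
\begin{equation*}
X(p)=\Gamma(p)\backslash\D
\end{equation*}
is a projective manifold of dimension $n$.
The class $\lambda$ of the tautological line bundle is ample,
and we write $\deg Z=Z\cdot\lambda^{\dim Z}$.

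Let $H\subset G$ be a connected semisimple $\Q$-subgroup, none of whose $\Q$-simple factors is compact over $\R$.
Suppose that an orbit $\D_H=H(\R)^+z_0$ is a totally geodesic complex submanifold of $\D$ of positive dimension.
We call the image of $\D_H$ in $X(p)$ a \textit{special subvariety}.
No condition on CM points is imposed.
By Moonen \cite{Mo} these are all the totally geodesic subvarieties of positive dimension.
For $0<j<n$ let
\begin{equation*}
\SC^j\subset H^{2j}(X(p),\R)
\end{equation*}
be the closed convex cone generated by the classes $[Z]\cdot\lambda^{j-i}$,
where $Z$ is special of codimension $i$ with $0\leq i\leq j$.
Allowing $i<j$ can only enlarge the cone, and so only strengthens the following statement.

\begin{theorem}\label{main}
For all but finitely many primes $p$ and for every $0<j<n$,
the variety $X(p)$ contains a smooth complete intersection of $j$ very ample divisors
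whose class belongs to the linear span of $\SC^j$ but not to $\SC^j$.
In particular, the pseudoeffective cone of $X(p)$ in codimension $j$
is not generated by special subvarieties.
\end{theorem}

The proof gives the same conclusion for every finite \'etale cover of $X(p)$.
For $j=1$ the theorem says that the cone of special divisors does not even contain
the ample classes in its own span.
We will also find a line bundle on $X(p)$ that has positive degree on every totally geodesic curve,
while none of its positive powers has a nonzero section.

The point of the theorem is positivity rather than linear generation.
Bergeron-Millson-Moeglin \cite{B-M-M2} proved that in case (O)
special cycles and $\lambda$ account for all Hodge classes of small codimension,
and they obtained a related result for ball quotients \cite{B-M-M1}.
Whether effective classes are then \textit{nonnegative} combinations of special ones
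is a question that goes back to Peterson \cite{Pe}, for divisors on the moduli spaces of $K3$ surfaces.
Bruinier-M\"oller \cite{B-M} took it up, and proved that the cone of Heegner divisors
is rational polyhedral for a large class of orthogonal modular varieties.
Zuffetti \cite{Zu} studied the cones of special cycles of codimension two.
Special divisors do provide extremal rays of effective cones (Barros-Flapan-Zuffetti \cite{B-F-Z}).
On compact quotients, M\"oller-Toledo \cite{M-T} and Koziarz-Maubon \cite{Ko-Ma} showed that
only finitely many totally geodesic divisors are negative, or exceptional.

Theorem \ref{main} answers the question in the negative, in all codimensions at once,
for the compact varieties above.
Compactness is used in the proof, and we make no claim about non-compact quotients.

In \S \ref{ssec:reduction} we reduce Theorem \ref{main} to a statement about divisors.
In \S \ref{ssec:two} this is split into Theorems \ref{ample} and \ref{intersection},
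whose proofs take up the rest of the article.

\subsection{Reduction to divisors}\label{ssec:reduction}

A single divisor serves for all $j$.

\begin{theorem}\label{divisor}
For all but finitely many $p$ there are an effective divisor $E$ on $X(p)$ with special components
and integers $a,b>0$ such that the classes $A=\lambda-aE$ and $M=\lambda-bE$ have the following properties.
\begin{enumerate}
\item $A$ is ample.
\item $M\cdot Z\cdot\lambda^{\dim Z-1}\geq\frac{1}{2}\deg Z$ for every special subvariety $Z$.
\item $M\cdot A\cdot\lambda^{n-2}<0$.
\end{enumerate}
\end{theorem}

Let us derive Theorem \ref{main}.
By (1) and Bertini's theorem, a positive multiple of
\begin{equation*}
A\cdot\lambda^{j-1}=\lambda^j-aE\cdot\lambda^{j-1}
\end{equation*}
is the class of a smooth complete intersection of very ample divisors.
It lies in the span of $\SC^j$.
The linear function $\alpha\mapsto\alpha\cdot M\cdot\lambda^{n-j-1}$ is nonnegative on $\SC^j$ by (2),
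and is negative at $A\cdot\lambda^{j-1}$ by (3).
Hence this class is outside $\SC^j$.

Properties (1)--(3) are preserved by pullback to finite \'etale covers.
The line bundle announced after Theorem \ref{main} is $M$, which by (1) and (3) is not pseudoeffective.

\subsection{The two estimates}\label{ssec:two}

We will obtain $E$ by keeping a small random part of a fixed special divisor.
Choose a totally positive $m\in\OO_F$ represented by $L$, and put
\begin{equation*}
\VV=\{v\in L\;|\;(v,v)=m\}.
\end{equation*}
Each $v\in\VV$ defines the divisor $\D_v=\{z\in\D\,|\,h(z,v)=0\}$.
This is a domain $\D_H$, with $H$ the stabilizer of $v$ in $G$.
For a subset $\Sigma\subset L/pL$ let $\VV_\Sigma$ be the set of $v\in\VV$ whose residue lies in $\Sigma$.
The locally finite sum $\sum_{v\in\VV_\Sigma}\D_v$ is $\Gamma(p)$-invariant,
and descends to an effective divisor $E_\Sigma$ on $X(p)$.
The divisor $E_{L/pL}$ is pulled back from $\Gamma\backslash\D$, so that
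\begin{equation}\label{eqn:c0}
\deg E_{L/pL}=c_0\cdot\deg X(p)
\end{equation}
with $c_0>0$ independent of $p$.

For $0<q<1$ we say that $\Sigma$ is \textit{$q$-balanced} if
every orbit of length $p$ of a cyclic subgroup of $\GL(L/pL)$ contains at most $2qp$ points of $\Sigma$.
Here $L/pL$ is viewed as a vector space over $\mathbb{F}_p$.

\begin{theorem}\label{ample}
Fix $0<\delta<1$ and an integer $a>0$.
If $p$ is sufficiently large, there is a $p^{-\delta}$-balanced set $\Sigma$ such that
$\lambda-aE_\Sigma$ is ample and
\begin{equation*}
\deg E_\Sigma\geq(c_0/2)\,p^{-\delta}\deg X(p).
\end{equation*}
\end{theorem}

\begin{theorem}\label{intersection}
There are constants $0<\delta<1$ and $c_1>0$ with the following property.
If $p$ is sufficiently large and $\Sigma$ is $p^{-\delta}$-balanced,
then every special subvariety $Z\subset X(p)$ satisfies
\begin{equation*}
E_\Sigma\cdot Z\cdot\lambda^{\dim Z-1}\leq(c_1p^{-\delta}-\varepsilon_Z)\deg Z,
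\end{equation*}
where $\varepsilon_Z=1$ if $Z$ is a component of $E_\Sigma$, and $\varepsilon_Z=0$ otherwise.
\end{theorem}

What matters in Theorem \ref{intersection} is that neither the constants nor the bound on $p$ depend on $Z$.

These two theorems imply Theorem \ref{divisor}.
Take $\delta$ and $c_1$ from Theorem \ref{intersection}, and fix an integer $a>16c_1/c_0$.
For large $p$ let $\Sigma$ be given by Theorem \ref{ample}, and put $E=E_\Sigma$.
Choose an integer $b$ with
\begin{equation*}
p^\delta/(4c_1)\leq b\leq p^\delta/(2c_1).
\end{equation*}
Then (1) and (2) hold.
We may assume $c_1p^{-\delta}\leq1/2$.
Applying Theorem \ref{intersection} to each component of $E$, we get
$E^2\cdot\lambda^{n-2}\leq-\frac{1}{2}\deg E$. Therefore
\begin{eqnarray*}
M\cdot A\cdot\lambda^{n-2}
&=&\deg X(p)-(a+b)\deg E+ab\,E^2\cdot\lambda^{n-2}\\
&\leq&\Bigl(1-\frac{ac_0}{16c_1}\Bigr)\deg X(p)\;<\;0,
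\end{eqnarray*}
which is (3).

Theorem \ref{ample} is proved in \S \ref{sec:ample},
and Theorem \ref{intersection} in \S \ref{sec:intersection} -- \S \ref{sec:rare}.
Throughout, $N$ denotes the rank of $L$ over $\Z$.

\begin{remark}
The same computation shows that $\lambda-tE\notin\SC^1$ for every $t>16c_1/c_0$,
while this class is ample for $0\leq t\leq a$.
Since $a$ can be taken as large as we like, the ratio of the two thresholds is unbounded as $p$ grows.
\end{remark}


\section{Construction of ample divisors}\label{sec:ample}

In this section we prove Theorem \ref{ample}.
We represent $E_\Sigma$ by a sum of forms supported in tubes around the $\D_v$, each with a small positive part.
Then we choose $\Sigma$ so that only a bounded number of these tubes pass through any point.

\subsection{Chern forms}\label{ssec:forms}

We normalize $dd^c=(\sqrt{-1}/2\pi)\partial\bar{\partial}$.
The class $\lambda$ is represented by the invariant K\"ahler form $\omega=-dd^c\log(-h(z,z))$.
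For $x\in V\otimes_{\Q}\R$ and $z\in\D$ we put
\begin{equation*}
u_x(z)=\log\frac{|h(z,x)|^2}{-h(z,z)},\qquad
\|x\|_z^2={\rm Tr}_{F/\Q}(x,x)+c\,e^{u_x(z)}.
\end{equation*}
Here $h$ is applied to the $\tau$-component of $x$, and $c=4$ in case (O), $c=2$ in case (U).
Thus $\|\cdot\|_z$ is the Euclidean norm obtained by reversing the sign of the form on the negative part given by $z$.
For $g\in G(\R)^+$, $x,y\in V$ and every complex embedding $\sigma$ of $K$ we have
\begin{equation}\label{eqn:majorant}
\|gx\|_{gz}=\|x\|_z,\qquad|\sigma(x,y)|\leq\|x\|_z\|y\|_z.
\end{equation}
If $0\ne x\in L$, then $(x,x)$ is a nonzero algebraic integer, so that
\begin{equation}\label{eqn:length}
\|x\|_z\geq1.
\end{equation}
For $v\in\VV$ the Poincar\'e-Lelong formula reads
\begin{equation}\label{eqn:PL}
dd^cu_v=[\D_v]+\omega.
\end{equation}
We cut off this potential in a wide tube.
This is a rough form of the method used by Hwang-To \cite{H-T} for their volume estimates.

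\begin{lemma}\label{forms}
There is a constant $c_2\geq1$ with the following property.
For every $T\geq1$ there are smooth closed real $(1,1)$-forms $\theta_v$ on $\D$, indexed by $v\in\VV$, such that
\begin{enumerate}
\item $\theta_v=-\omega$ near $\D_v$, and $\theta_v=0$ where $u_v\geq T$;
\item $\theta_v\leq(c_2/T)\,\omega$ everywhere;
\item for all $p$ and $\Sigma$, the form $\theta_\Sigma=\sum_{v\in\VV_\Sigma}\theta_v$
descends to $X(p)$ and represents the class of $E_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ on $\R$ with $\chi'=1$ on $(-\infty,0]$, $\chi=0$ on $[T,\infty)$,
and $-2/T\leq\chi''\leq0$. Then $0\leq\chi'\leq1$. We set
\begin{equation*}
\theta_v=[\D_v]-dd^c\chi(u_v)=-\chi'(u_v)\,\omega-\chi''(u_v)\,du_v\wedge d^cu_v,
\end{equation*}
where the second equality comes from \eqref{eqn:PL}. This gives (1).

We have $e^{u_x}=|s_x|^2$, where $s_x=h(\cdot,x)$ is a holomorphic section of the dual of the tautological bundle.
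This section is $\R$-linear and equivariant in $x$.
Since $\D$ is homogeneous, it follows that $|\nabla s_x(z)|$ is at most a constant times $\|x\|_z$.
For $v\in\VV$ and $u_v(z)\geq0$ we have $\|v\|_z^2\leq({\rm Tr}\,m+c)|s_v(z)|^2$.
Hence $\partial u_v=\nabla s_v/s_v$ is bounded on $\{u_v\geq0\}$, uniformly in $v$.
This gives (2).

The inequality $u_v(z)\leq T$ bounds $\|v\|_z$.
So $\varphi=\sum_{v\in\VV_\Sigma}\chi(u_v)$ is a locally finite sum.
It is $\Gamma(p)$-invariant, and $\theta_\Sigma=[E_\Sigma]-dd^c\varphi$ on $X(p)$.
This gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{ample}}

Put $q=p^{-\delta}$. Fix an integer $\kappa\geq(N^2+2)/\delta$, and let $T=2a\kappa c_2$.
Choose a compact set $\Omega\subset\D$ with $\Gamma\Omega=\D$.
Let $S$ be the set of $v\in\VV$ such that $u_v\leq T$ at some point of $\Omega$.
It is finite and independent of $p$, so it injects into $L/pL$ for large $p$.

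Let $\Sigma$ contain each point of $L/pL$ independently with probability $q$.
We call $\Sigma$ \textit{good} if it is $q$-balanced and if, for every $\gamma\in\Gamma$,
fewer than $\kappa$ vectors of $\gamma S$ lie in $\VV_\Sigma$.

There are at most $p^{N^2+N}$ orbits of cyclic subgroups of $\GL(L/pL)$.
By Chernoff's inequality, a given orbit of length $p$ contains more than $2qp$ points of $\Sigma$
with probability at most $e^{-qp/3}$.
There are at most $p^{N^2}$ sets $\gamma S$ modulo $p$.
Each of them contains at least $\kappa$ points of $\Sigma$ with probability at most $2^{|S|}q^\kappa$.
Hence $\Sigma$ fails to be good with probability at most
\begin{equation*}
p^{N^2+N}e^{-p^{1-\delta}/3}+2^{|S|}p^{-2},
\end{equation*}
which is smaller than $q/2$ for large $p$.

The divisor $E_\Sigma$ is additive in $\Sigma$.
By \eqref{eqn:c0}, the random variable $\deg E_\Sigma/(c_0\deg X(p))$ takes values in $[0,1]$ and has mean $q$.
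The sets which are not good contribute less than $q/2$ to this mean.
So there is a good set $\Sigma$ with $\deg E_\Sigma\geq(c_0/2)\,q\deg X(p)$.

Let $z\in\D$, say $z\in\gamma\Omega$.
Every $v\in\VV$ with $u_v(z)\leq T$ belongs to $\gamma S$.
Thus fewer than $\kappa$ terms of $\theta_\Sigma$ are nonzero at $z$. Lemma \ref{forms} gives
\begin{equation*}
\omega-a\theta_\Sigma\geq(1-a\kappa c_2/T)\,\omega=\omega/2.
\end{equation*}
By Kodaira's theorem $\lambda-aE_\Sigma$ is ample. This proves Theorem \ref{ample}.


\section{Intersection with special subvarieties}\label{sec:intersection}

In this section we prove Theorem \ref{intersection}, granting two propositions.
They are stated in \S \ref{ssec:monodromy} and proved in \S \ref{sec:orbit} and \S \ref{sec:rare}.
Together they say that at most points of a special subvariety,
every short vector that is moved by $H$ has a long monodromy orbit modulo $p$.

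\subsection{Monodromy modulo $p$}\label{ssec:monodromy}

Fix $N_0$ such that $\Gamma$ contains every element of $G(\Q)\cap G(\R)^+$
that preserves $L$ and acts trivially on $L/N_0L$.
From now on we assume $p>\max(2N,N_0)$.

Let $H$ and $\D_H=H(\R)^+z_0$ be as in \S \ref{sec:intro}.
The group $\Gamma_H=\Gamma\cap H(\R)^+$ is a cocompact lattice in $H(\R)^+$,
because $H$ is anisotropic over $\Q$.
Write $L_p=L\otimes\Z_p$. We define
\begin{equation*}
\mathfrak{n}=\{\xi\in({\rm Lie}(H)\otimes\Q_p)\cap\End(L_p)\;|\;\xi\text{ is nilpotent modulo }p\},
\end{equation*}
\begin{equation*}
L'=\{x\in L\;|\;\xi x\in pL_p\text{ for all }\xi\in\mathfrak{n}\}.
\end{equation*}
Then $L'$ is a $\Gamma_H$-stable lattice with $pL\subset L'\subset L$.

\begin{proposition}\label{orbit}
(1) The set $\mathfrak{n}$ is not contained in $p\End(L_p)$.

\noindent
(2) For every $x\in L\setminus L'$ there is an element of $\Gamma_H$
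that acts on $L/pL$ with order $p$ and moves the residue of $x$.
\end{proposition}

\begin{proposition}\label{rare}
There is $0<\delta<1$, depending only on $N$, with the following property.
Let $R>0$, and let $p$ be sufficiently large in terms of $N$, $N_0$ and $R$.
Then for every $(H,\D_H)$ the set
\begin{equation*}
\mathcal{B}=\{z\in\D_H\;|\;\|x\|_z\leq R\text{ for some }x\in L'\text{ not fixed by }H\}
\end{equation*}
occupies a proportion at most $p^{-\delta}$ of the volume of $\Gamma_H\backslash\D_H$.
\end{proposition}

\subsection{Proof of Theorem \ref{intersection}}

We use the forms of Lemma \ref{forms} with $T=1$.
Put $R^2={\rm Tr}\,m+4e$, so that $\theta_v$ vanishes at $z$ unless $\|v\|_z\leq R$.
Since $\Gamma\backslash\D$ is compact,
the number of $v\in\VV$ with $\|v\|_z\leq R$ is bounded by a constant $\nu$ independent of $z$.
Let $\delta$ be as in Proposition \ref{rare}, and put $q=p^{-\delta}$.

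Let $Z$ be the image of $\D_H$, and $k=\dim Z$.
If $Z$ is a component of $E_\Sigma$, we take for $H$ the stabilizer of a vector of $\VV_\Sigma$.
The compact manifold $Y=(\Gamma_H\cap\Gamma(p))\backslash\D_H$ maps finitely onto $Z$. Hence
\begin{equation}\label{eqn:ratio}
\frac{E_\Sigma\cdot Z\cdot\lambda^{k-1}}{\deg Z}
=\frac{\int_Y\theta_\Sigma\wedge\omega^{k-1}}{\int_Y\omega^k}.
\end{equation}

If $v\in\VV$ is fixed by $H$, then $u_v$ is constant on $\D_H$.
By \eqref{eqn:PL} this constant cannot be finite.
So $\D_H\subset\D_v$, and $\theta_v=-\omega$ on $\D_H$.
Therefore we have on $\D_H$
\begin{equation}\label{eqn:pointwise}
\theta_\Sigma\leq(c_2f-\varepsilon_Z)\,\omega,
\end{equation}
where $f(z)$ is the number of $v\in\VV_\Sigma$, not fixed by $H$, with $\|v\|_z\leq R$.

Let $\bar{\Gamma}$ be the image of $\Gamma_H$ in $\GL(L/pL)$.
It is the Galois group of $Y\to\Gamma_H\backslash\D_H$.
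The mean of $f$ over $Y$ is thus the mean over $\Gamma_H\backslash\D_H$ of
\begin{equation*}
\bar{f}(z)=\frac{1}{|\bar{\Gamma}|}\sum_{\gamma\in\bar{\Gamma}}f(\gamma z)
=\sum_v\frac{\#\{\gamma\in\bar{\Gamma}\,|\,\gamma\bar{v}\in\Sigma\}}{|\bar{\Gamma}|}.
\end{equation*}
The last sum runs over the $v\in\VV$, not fixed by $H$, with $\|v\|_z\leq R$,
and $\bar{v}$ is the residue of $v$. It has at most $\nu$ terms.

Suppose that $z\notin\mathcal{B}$. Then none of these $v$ lies in $L'$.
By Proposition \ref{orbit} (2), each $\bar{v}$ is moved by some subgroup $C\subset\bar{\Gamma}$ of order $p$.
For every $\gamma\in\bar{\Gamma}$, the set $\gamma C\bar{v}$ is an orbit of length $p$ of $\gamma C\gamma^{-1}$.
Since $\Sigma$ is $q$-balanced, at most $2qp$ elements of the coset $\gamma C$ send $\bar{v}$ into $\Sigma$.
It follows that $\bar{f}(z)\leq2q\nu$.

On $\mathcal{B}$ we use the bound $\bar{f}\leq\nu$.
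By Proposition \ref{rare} the mean of $f$ is at most $3q\nu$.
In view of \eqref{eqn:ratio} and \eqref{eqn:pointwise},
Theorem \ref{intersection} holds with $c_1=3c_2\nu$.


\section{Proof of Proposition \ref{orbit}}\label{sec:orbit}

The prime $p$ is chosen before $H$, so we cannot assume that $H$ has good reduction at $p$,
or even that it is isotropic over $\Q_p$.
We work instead with nilpotent elements modulo $p$ and their exponentials, as in Nori \cite{No}.

\subsection{Nilpotent elements}

We prove (1).
For $\xi\in{\rm Lie}(H)\otimes\Q_p$ let $r(\xi)$ be
the largest $p$-adic absolute value of an eigenvalue of $\xi$ on $V\otimes_{\Q}\Q_p$.
It suffices to find $\xi\ne0$ with $r(\xi)\notin p^{\Z}$.
Indeed, after multiplication by a power of $p$, such a $\xi$ lies in $\End(L_p)\setminus p\End(L_p)$.
Then $r(\xi)\leq1$ and $r(\xi)\ne1$, so $\xi$ is nilpotent modulo $p$.

If $H$ is isotropic over $\Q_p$, we take for $\xi$ a nonzero nilpotent element.
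Otherwise, by \cite{P-R} Theorem 6.5, a simple ideal $\mathfrak{s}$ of ${\rm Lie}(H)\otimes\Q_p$
is the algebra of elements of reduced trace zero in a central division algebra,
of some degree $d\geq2$, over a finite extension $k$ of $\Q_p$.
Since $\mathfrak{s}$ acts faithfully on $V\otimes_{\Q}\Q_p$, we have $d\leq N<p$.

The division algebra contains an element $\xi$ such that $\xi^d=\pi$ is a uniformizer of $k$.
Its reduced characteristic polynomial is $t^d-\pi$, so $\xi\in\mathfrak{s}$.
Take a Cartan subalgebra of $\mathfrak{s}\otimes\bar{\Q}_p$ containing $\xi$.
The value of a root at $\xi$ is the difference of two distinct $d$-th roots of a conjugate of $\pi$.
As $p\nmid d$, it has absolute value $|\pi|^{1/d}$.
Every root is a difference of two weights of our faithful representation,
and $d$ times any weight is an integral combination of roots.
Hence $r(\xi)=|\pi|^{1/d}$, which lies strictly between $p^{-1}$ and $1$.

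\subsection{Lifting to $\Gamma_H$}

We prove (2). Choose $\xi\in\mathfrak{n}$ with $\xi x\notin pL_p$.
We have $\xi^N\in p\End(L_p)$, so $\xi^i/i!$ is divisible by $p$ to the power $\lfloor i/N\rfloor-{\rm ord}_p(i!)$.
Since $p>2N$, this exponent is positive for $i\geq N$ and tends to infinity with $i$.
Thus $\exp(t\xi)$ converges in $\GL(L_p)$ for all $t\in\Z_p$, and
\begin{equation*}
\exp(\xi)\equiv\sum_{i<N}\xi^i/i!\mod p.
\end{equation*}
The equations of $H$ vanish on the power series $\exp(t\xi)$, so $\exp(t\xi)\in H(\Q_p)$.
Modulo $p$, the endomorphism $\exp(\xi)-1$ is nilpotent, and is the product of an automorphism with $\xi$.
Hence $\exp(\xi)$ acts on $L/pL$ with order $p$ and moves the residue of $x$.

Let $\tilde{H}\to H$ be the simply connected cover, and $l$ the order of its kernel.
The prime factors of $l$ are at most $N$, so $l$ is a unit of $\Z_p$.
The cokernel of $\tilde{H}(\Q_p)\to H(\Q_p)$ embeds in the first Galois cohomology of the kernel,
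and is therefore killed by $l$.
So $\exp(\xi)=\exp(\xi/l)^l$ lifts to $\tilde{H}(\Q_p)$.

No $\Q$-simple factor of $\tilde{H}$ is compact over $\R$.
By strong approximation (\cite{P-R} Theorem 7.12), $\tilde{H}(\Q)$ is dense in the finite adelic points of $\tilde{H}$.
Hence the image of $\tilde{H}(\Q)$ contains an element $\gamma$ that preserves $L$,
acts trivially on $L/N_0L$, and agrees with $\exp(\xi)$ on $L/pL$.
Since $\tilde{H}(\R)$ is connected, $\gamma$ lies in $H(\R)^+$, and so in $\Gamma_H$.
This completes the proof of Proposition \ref{orbit}.


\section{Proof of Proposition \ref{rare}}\label{sec:rare}

We first show that $H$ fixes every $H$-stable subgroup of $L'$ of small covolume.
Then we apply the non-divergence of unipotent flows, in the tradition of Dani-Margulis \cite{D-M}.

We give $V\otimes_{\Q}\R$ the norm $\|\cdot\|=\|\cdot\|_{z_0}$.
For a discrete subgroup $\Delta$ of a Euclidean space,
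$\|\Delta\|$ denotes its covolume in its real span, with $\|\{0\}\|=1$.
A subgroup $\Delta\subset L'$ is called $H$-stable if $\Delta\otimes\Q$ is so. We put
\begin{equation*}
\rho=p^{1/(4N^2)}.
\end{equation*}

\subsection{Stable subgroups}

\begin{lemma}\label{dichotomy}
If $W\subset V$ is an $H$-stable $K$-subspace, then $H$ acts trivially on $W$ or on $W^\perp$.
\end{lemma}

\begin{proof}
Since $V$ is anisotropic, $V=W\oplus W^\perp$.
If one summand is positive-definite at $\tau$, then $H$ acts on it through a $\Q$-group that is compact over $\R$.
By the assumption on the factors of $H$, this action is trivial.
This settles case (U).

In case (O) it remains to exclude that each summand has exactly one negative direction at $\tau$.
The stabilizer $C$ of $z_0$ in $H(\R)^+$ is compact, and it is connected because $\D_H$ is simply connected.
So $C$ would fix a negative vector $w\in W\otimes_{K,\tau}\R$.
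A negative vector is not orthogonal to $z_0$, so $C$ would act trivially on the line $z_0$.
The tautological bundle on $\D_H$ would then have an $H(\R)^+$-invariant section without zeros.
This is impossible, since its Chern class on the compact manifold $\Gamma_H\backslash\D_H$ is a K\"ahler class.
\end{proof}

\begin{lemma}\label{small}
Suppose that $p$ is sufficiently large in terms of $N$.
If $\Delta\subset L'$ is $H$-stable and $\|\Delta\|\leq\rho^N$, then $H$ fixes $\Delta$ pointwise.
\end{lemma}

\begin{proof}
The implied constants below depend only on $N$.
By \eqref{eqn:length} and Minkowski's second theorem,
$\Delta\otimes\Q$ is spanned by vectors of $\Delta$ of length $O(\rho^N)$.
Among them we choose a $K$-basis $x_1,\dots,x_r$ of the $H$-stable subspace $W=K\Delta$.
The Gram determinant $\det((x_i,x_j))$ lies in $\OO_F$, and is nonzero because $V$ is anisotropic.
By \eqref{eqn:majorant} and $r[F:\Q]\leq N$, its norm to $\Q$ is $O(\rho^{2N^2})=O(p^{1/2})$.
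For large $p$ it is therefore a unit at every prime above $p$. It follows that
\begin{equation*}
L_p=\bigoplus_{i=1}^{r}(\OO_K\otimes\Z_p)x_i\;\oplus\;\bigl(L_p\cap(W^\perp\otimes_{\Q}\Q_p)\bigr).
\end{equation*}

Assume that $H$ acts nontrivially on $W$. By Lemma \ref{dichotomy} it acts trivially on $W^\perp$.
Every $\xi\in\mathfrak{n}$ is $K$-linear and kills $W^\perp$.
It also sends each $x_i$ into $pL_p$, since $x_i\in L'$.
Hence $\mathfrak{n}\subset p\End(L_p)$, contrary to Proposition \ref{orbit} (1).
\end{proof}

\subsection{Non-divergence}

We use the following case of the theorem of Kleinbock-Margulis.

\begin{theorem}[\cite{K-M} Proposition 3.2 and Theorem 5.2]\label{KM}
There are $c_3,\alpha>0$, depending only on $N$, with the following property.
Let $\Lambda$ be a lattice, of any covolume, in a Euclidean space of dimension at most $N$.
Let $(w_s)$ be a one-parameter group of unipotent transformations of this space, and $I$ a bounded interval.
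Suppose that every nonzero primitive subgroup $\Lambda_1\subset\Lambda$ satisfies $\|w_s\Lambda_1\|\geq1$ for some $s\in I$.
Then for every $\epsilon>0$, the set of $s\in I$ for which $w_s\Lambda$ has a nonzero vector of length $\leq\epsilon$
has measure at most $c_3\epsilon^\alpha|I|$.
\end{theorem}

Among the primitive $H$-stable subgroups of $L'$, including $\{0\}$,
choose $\Delta$ so that $\|\Delta\|/\rho^{\rk\Delta}$ is minimal.
This is possible because only finitely many primitive subgroups have covolume below a given bound.
Comparison with $\{0\}$ gives $\|\Delta\|\leq\rho^N$.
By Lemma \ref{small}, $H$ fixes $\Delta$ pointwise.
Let $U$ be the Euclidean quotient of $V\otimes_{\Q}\R$ by the span of $\Delta$.
Then $H(\R)^+$ acts on $U$, and $L'/\Delta$ is a lattice in $U$.

Choose a one-parameter unipotent subgroup $(w_s)$ of $H(\R)^+$
with a nontrivial component in every non-compact simple factor.
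We call $g\in H(\R)^+$ \textit{generic} if every $\Q$-subspace of $V$ that is stable under $(gw_sg^{-1})$ is $H$-stable.

Almost every $g$ is generic.
Indeed, the $g$ for which $(gw_sg^{-1})$ preserves a given $\Q$-subspace form a real-analytic subset of $H(\R)^+$.
It has measure zero unless it is the whole group.
In that case the stabilizer of the subspace in $H$ contains all non-compact simple factors of $H(\R)^+$.
The intersection of the $H(\Q)$-conjugates of this stabilizer is then a normal $\Q$-subgroup containing those factors,
and so equals $H$.
As there are countably many $\Q$-subspaces, the claim follows.

Let $g$ be generic. We check the hypothesis of Theorem \ref{KM} for
\begin{equation*}
\Lambda=\rho^{-1}g^{-1}(L'/\Delta)\subset U,\qquad I=[0,t],
\end{equation*}
when $t$ is large.
A primitive subgroup $\Lambda_1$ of $\Lambda$ comes from a primitive subgroup $\Delta_1\supset\Delta$ of $L'$, and
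\begin{equation*}
\|w_s\Lambda_1\|=\frac{\|w_sg^{-1}\Delta_1\|/\rho^{\rk\Delta_1}}{\|\Delta\|/\rho^{\rk\Delta}}.
\end{equation*}
If $\Delta_1$ is $H$-stable, the semisimple group $H$ acts on its span with determinant $1$.
So $\|w_sg^{-1}\Delta_1\|=\|\Delta_1\|$, and the ratio is at least $1$ by the choice of $\Delta$.
If $\Delta_1$ is not $H$-stable, then $(w_s)$ does not preserve the span of $g^{-1}\Delta_1$.
The exterior product of a basis of $w_sg^{-1}\Delta_1$ is then a nonconstant polynomial in $s$,
and the ratio tends to infinity with $s$.
Only finitely many $\Lambda_1$ have $\|\Lambda_1\|<1$.
Hence the hypothesis holds for all large $t$.

Suppose that $gw_{-s}z_0\in\mathcal{B}$.
By \eqref{eqn:majorant} there is $x\in L'$, not fixed by $H$, with $\|w_sg^{-1}x\|\leq R$.
Such an $x$ is not in $\Delta$. So $w_s\Lambda$ has a nonzero vector of length at most $R/\rho$.
Theorem \ref{KM} now shows that for almost every $g$
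\begin{equation}\label{eqn:time}
\limsup_{t\to\infty}\;\frac{1}{t}\,\bigl|\{s\in[0,t]\;|\;gw_{-s}z_0\in\mathcal{B}\}\bigr|
\;\leq\;c_3(R/\rho)^\alpha.
\end{equation}

We integrate over $g$ with respect to the invariant probability measure on $\Gamma_H\backslash H(\R)^+$.
This measure is invariant under right translation by $w_{-s}$,
and it pushes forward to the normalized volume of $\Gamma_H\backslash\D_H$.
So for each $t$, the time average in \eqref{eqn:time} integrates to the proportion occupied by $\mathcal{B}$.
These averages lie in $[0,1]$.
By the reverse Fatou lemma, the proportion is at most $c_3R^\alpha p^{-\alpha/(4N^2)}$.

Any $\delta$ with $0<\delta<\min(1,\alpha/(4N^2))$ therefore has the required property.
This completes the proof of Proposition \ref{rare}, and with it that of Theorem \ref{main}.


\end{document}
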